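# The G₂-invariant cubics over every field, and the embeddings of G₂ in E₆ over every ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grigorian determined the infinitesimal stabilizers, over ℂ, of the pencil of G₂-invariant cubics in 27 variables, and showed that two members are Albert norms. We determine the full stabilizer of every member, for every octonion algebra over every field. We identify the two critical members with an Albert norm by an explicit formula. We then show that the corresponding homomorphisms G₂ → E₆ over any commutative ring are classified, up to conjugacy, by the roots of t² − t + 2.

## 1. Introduction

Let $C$ be an octonion algebra over a commutative ring $k$, with norm $n$ and polar form $\beta$. Let $V$ be its trace-zero part, with the alternating form $\varphi(v,v',v'')=\beta(vv',v'')$. The rule $v\otimes v\mapsto n(v)$ defines a linear form on the symmetric tensors in $V\otimes V$. Its kernel $W$ has rank 27 and carries the cubics

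$$E(h)=\tfrac16\operatorname{tr}\big((h\beta)^3\big),\qquad D(h)=(\wedge^3h)(\varphi,\varphi).$$

For split $C$ these have integer coefficients (§2), so they are defined for every $C$ by descent. Put $N_t=tE+D$. Call $t$ a *root* if $t^2-t+2=0$. Over a field, call a nonzero cubic $aE+bD$ *critical* if $a^2-ab+2b^2=0$.

### Previous results

Grigorian [Gr, Theorem A] works over ℂ with $C_0=\frac34E$ and $C_\varphi=\frac32D$, so his parameter is $\lambda=1/(2t)$. He proves that the Lie algebra stabilizing $aE+bD$ is $\mathfrak{so}_7$ if $b=0$, is $\mathfrak e_6$ if the cubic is critical, and is $\mathfrak g_2$ otherwise. Using the classification of simple Lie algebras, he shows that the critical cubics are Albert norms with group $E_6(\mathbb C)$, without exhibiting an equivalence. This gives $E_6$-reductions on manifolds with a $G_2$-structure.

The irreducible subgroup $G_2<E_6(\mathbb C)$ is due to Dynkin [Dy]. Testerman [T] constructed it in characteristic $p\ne2,7$, and constructed $G_2<F_4$ for $p=7$. She reports [T, p. 300] Aschbacher's result that, for $p\ne2,3,7$, exactly two members of the split pencil are of type $E_6$ if and only if $\sqrt{-7}\in k$. Liebeck and Seitz [LS] treat the maximal subgroups over algebraically closed fields, including $G_2<E_6$ for $p=2$.

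Garibaldi and Guralnick [GG] give a general method for finding stabilizers in irreducible modules from lists of overgroups, with smoothness results for $p\neq2,3$. Desmet [De] applied it to an algebra structure on $k\oplus W$ for $p=0$ or $p>7$.

### New results

Write $\operatorname{Stab}(N)\subset GL(W)$ for the stabilizer scheme of a cubic $N$.

**Theorem 1.** *Let $C$ be an octonion algebra over a field $k$ of characteristic $p\ge0$, and let $N=aE+bD\ne0$. The following descriptions hold as group schemes if $p\ne2$, and on $\bar k$-points if $p=2$.*

1. *If $b\ne0$ and $N$ is not critical, then $\operatorname{Stab}(N)=\mu_3\times\operatorname{Aut}(C)$.*
2. *If $b=0$, then $\operatorname{Stab}(N)=\mu_3\times SO(V)$.*
3. *If $N$ is critical and $p\ne2,7$, then $N$ is linearly equivalent over $k$ to the determinant of $H_3(C)$. Thus $\operatorname{Stab}(N)$ is the simply connected group of type $E_6$ attached to $H_3(C)$.*
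4. *If $N$ is critical and $p\in\{2,7\}$, then $N$ factors through a proper quotient $W/K$. Its stabilizer consists of all $g$ that preserve $K$ and act on $W/K$ through $\mu_3\times H$, with $K$ and $H$ as in the table below.*
5. *Over $\bar k$, two non-proportional members of the pencil are linearly equivalent if and only if both are critical and $p\ne2$.*

| $p$ | $a/b$ | $\dim K$ | $H$ | $\dim\operatorname{Stab}(N)$ |
|---|---|---|---|---|
| 7 | 4 | 1 | a group of type $F_4$ | 79 |
| 2 | 1 | 7 | $\operatorname{Aut}(C)$ | 203 |
| 2 | 0 | 14 | $\operatorname{Aut}(C)$ | 392 |

For $p=2$ the stabilizer scheme is in general non-reduced, and we determine only its reduced subgroup over $\bar k$.

Let $G$ be the split group scheme of type $G_2$. Let $\Lambda=M_3(k)^3$ carry the split Albert norm

$$\mathcal N(X,Y,Z)=\det X+\det Y+\det Z-\operatorname{tr}(XYZ).$$

Its stabilizer $\mathbf E_6$ is the split simply connected group scheme of type $E_6$. The subgroup $\mathbf F_4$ fixing $\mathbf 1=(0,0,I)$ is split of type $F_4$ [GPR].

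**Theorem 2.** *Let $t$ be a root in a commutative ring $k$.*

1. *For split $C$, the linear map $\Theta_t\colon W\to\Lambda$ in (3.1) satisfies $\mathcal N\circ\Theta_t=N_t$. It is bijective if $14\in k^\times$.*
2. *There is a unique homomorphism $\rho_t\colon G_k\to\mathbf E_{6,k}$ for which $\Theta_t$ is equivariant. Twisting by $\rho_t$ attaches to every octonion algebra $C$ over $k$ a form $\Lambda_t(C)$ of $(\Lambda,\mathcal N)$.*
3. *If $k$ is a field of any characteristic, then $\Lambda_t(C)\cong(H_3(C),\det)$.*

Let $T$ be a split maximal torus of $G$. Let $\mathcal H(k)$ be the set of homomorphisms $G_k\to\mathbf E_{6,k}$ for which the $T$-weight spaces of $\Lambda$ have the same ranks as those of $W$. Over ℂ these are the irreducible embeddings.

**Theorem 3.** *For every commutative ring $k$, the map $(t,g)\mapsto g\rho_tg^{-1}$ is a bijection from $\{\text{roots in }k\}\times\mathbf E_6^{\rm ad}(k)$ to $\mathcal H(k)$. That is,*

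$$\mathcal H\cong\operatorname{Spec}\mathbb Z\big[\tfrac{1+\sqrt{-7}}2\big]\times\mathbf E_6^{\rm ad}.$$

*Some member of $\mathcal H(k)$ has image in $\mathbf F_4$ if and only if $7=0$ in $k$. In that case $\mathbf F_4(k)$ acts simply transitively on such members.*

Thus Testerman's $G_2<F_4$ is the ramification point where the two embeddings in $E_6$ meet. It does not lift to $\mathbb Z/49$, even inside $E_6$, because that ring contains no root.

The main new content is Theorem 3, the explicit and twisted statements of Theorem 2, and Theorem 1 for $p=2,3,7$. For the other characteristics, parts 1 and 2 of Theorem 1 are also within reach of the method of [GG]. Our proof for $p\ne2$ is direct and uses no list of overgroups. None of our proofs uses [Gr], [T] or [LS].

## 2. Coordinates

The algebra $C$ is split unless stated otherwise. In Zorn's model, $V$ has a basis $e_1,e_2,e_3,e_0,f_1,f_2,f_3$ with coordinates $u_i,v_0,w_i$ such that

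$$n=\sum u_iw_i-v_0^2,\qquad \varphi=\psi+u_{123}+w_{123},\qquad \psi=v_0\wedge\sum u_i\wedge w_i .$$

The subgroup $SL_3\subset G$ acts naturally on the $e_i$ and dually on the $f_i$. We take $T$ to be its diagonal torus and write $\varepsilon_i$ for the weight of $e_i$.

An element of $W$ is a matrix

$$h=\begin{pmatrix}S&x&A\\x^\top&\sigma&y^\top\\A^\top&y&R\end{pmatrix},\qquad\text{and then}\qquad h\beta=\begin{pmatrix}A&-2x&S\\y^\top&-2\sigma&x^\top\\R&-2y&A^\top\end{pmatrix}.$$

Here $S,R$ are symmetric $3\times3$ matrices and $\sigma=\operatorname{tr}A$. Let $\sigma_2$ be the sum of the principal $2\times2$ minors of $A$. Let $[x]$ be the matrix of the vector product $v\mapsto x\times v$.

Block multiplication and the identity $\operatorname{tr}A^3=\sigma^3-3\sigma\sigma_2+3\det A$ give

$$E=\det A-\sigma\sigma_2-\sigma^3+\operatorname{tr}(ASR)-2y^\top Ax+4\sigma x^\top y-x^\top Rx-y^\top Sy.$$

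Under $\wedge^3h$, the pairings $\langle u_{123},u_{123}\rangle$, $\langle w_{123},w_{123}\rangle$ and $\langle u_{123},w_{123}\rangle$ are $\det S$, $\det R$ and $\det A$. Expanding the remaining minors gives

$$\langle\psi,u_{123}\rangle=-\operatorname{tr}(AS[x]),\qquad\langle\psi,w_{123}\rangle=-\operatorname{tr}(A[y]R),$$

$$\langle\psi,\psi\rangle=\sigma(\operatorname{tr}SR-\operatorname{tr}A^2)+2y^\top Ax-x^\top Rx-y^\top Sy.$$

Therefore

$$\begin{aligned}aE+bD={}&b(\det S+\det R)+(a+2b)\det A+(2b-a)\sigma\sigma_2-(a+b)\sigma^3\\&+\operatorname{tr}\big((aA+b\sigma I)SR\big)-2b\operatorname{tr}\big(AS[x]+A[y]R\big)\\&-(a+b)(x^\top Rx+y^\top Sy)+2(b-a)y^\top Ax+4a\sigma x^\top y.\end{aligned}\tag{2.1}$$

Throughout, $\{i,j,l\}=\{1,2,3\}$, and $\epsilon$ is the sign of the permutation $(i,j,l)$. Put $s_i=S_{jl}$, $r_i=R_{jl}$ and $d_i=A_{ii}$. The coordinates on the weight spaces of $W$ are:

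| weight | $2\varepsilon_i$ | $-2\varepsilon_i$ | $\varepsilon_i-\varepsilon_j$ | $\varepsilon_i$ | $-\varepsilon_i$ | $0$ |
|---|---|---|---|---|---|---|
| coordinates | $S_{ii}$ | $R_{ii}$ | $A_{ij}$ | $r_i,x_i$ | $s_i,y_i$ | $d_1,d_2,d_3$ |

A *component* of a cubic is its part of a given multidegree with respect to these weight spaces. From (2.1) we read off the following components.

- **(P1)** $bS_{11}S_{22}S_{33}$ and $bR_{11}R_{22}R_{33}$.
- **(P2)** $-S_{ii}\big(bs_i^2+(a+b)y_i^2\big)$ and $-R_{ii}\big(br_i^2+(a+b)x_i^2\big)$.
- **(P3)** $2bs_1s_2s_3-2(a+b)(s_1y_2y_3+y_1s_2y_3+y_1y_2s_3)$, and the same expression in $r,x$.
- **(P4)** $S_{ii}R_{ii}(ad_i+b\sigma)$.
- **(P5)** $A_{ij}S_{jj}(ar_l-2b\epsilon x_l)$ and $A_{ij}R_{ii}(as_l-2b\epsilon y_l)$.
- **(P6)** $A_{ij}\big(as_ir_j+2b\epsilon(s_ix_j+y_ir_j)+2(b-a)y_ix_j\big)$.
- **(P7)** $\big(a(d_j+d_l)+2b\sigma\big)s_ir_i+2b\epsilon(d_j-d_l)(y_ir_i-s_ix_i)+\big(2(b-a)d_i+4a\sigma\big)x_iy_i$.

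We also use the invariant bilinear form $B(h,h')=\operatorname{tr}(h\beta h'\beta)$, namely

$$B(h,h')=\operatorname{tr}(SR'+RS')+2\operatorname{tr}(AA')+4\sigma\sigma'-4(x^\top y'+y^\top x').\tag{2.2}$$

**Lemma 4.**

1. *$W$ is generated as a $G$-module by $v^+=e_1\otimes e_1$. It is therefore the Weyl module of highest weight $2\varepsilon_1$. Over a field, every $G$-endomorphism of a quotient of $W$ is scalar.*
2. *The group scheme $SO(V)$ acts faithfully on $W$.*
3. *Over any ring $k$, the $G$-invariant bilinear forms on $W$ are $kB$, and the invariant cubics are $kE\oplus kD$.*

*Proof.* (1) Over an algebraically closed field, the orbit of $[e_1]$ is a nontrivial flag variety of $G$. It is closed of dimension at least 5, so it is the whole quadric $n=0$. Linear forms on symmetric tensors are quadratic forms on $V$, and those vanishing on this quadric are the multiples of $n$. Hence the orbit of $v^+$ spans $W$. This holds in every characteristic, so $v^+$ generates $W$ over ℤ. The last assertion follows because the highest weight has multiplicity one.

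(2) Suppose $g$ acts trivially. Since it fixes $e_i\otimes e_i$ and $f_i\otimes f_i$, it multiplies each $e_i$ and $f_i$ by a square root of 1. It also fixes $v\otimes v'+v'\otimes v$ for distinct orthogonal basis vectors, so it is a scalar $\zeta$. Then $\zeta^2=\zeta^7=1$, so $\zeta=1$.

(3) First let $k$ be an algebraically closed field, and put $v^-=f_1\otimes f_1$. The negative unipotent subgroup fixes $v^-$, and its orbit through $v^+$ spans $W$. So $v^+\otimes v^-$ generates $W\otimes W$. Since $B(v^+,v^-)=1$, this settles bilinear forms.

An invariant trilinear form $\theta$ is determined by $\theta(v^+,v^-,\cdot)$. This linear form is invariant under $T$ and under the $SL_2$ fixing $e_1,f_1$, so it lies in $\langle d_1,\sigma\rangle$. By (P4), the polarizations of $E$ and $D$ give $d_1$ and $\sigma$.

It remains to show that an invariant cubic $f$ with zero trilinear polarization vanishes. This is clear for $p\ne2,3$. If $p=3$, then $f$ is the cube of an invariant linear form, which vanishes by (1). If $p=2$, then $h\mapsto df_h$ is Frobenius-semilinear and equivariant. It kills $v^+$, because $4\varepsilon_1$ is not a weight of $W^*$. So $df=0$, and Euler's formula gives $f=0$.

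For general $k$, let $M$ be the lattice of integral bilinear, respectively cubic, forms. Let $P\subset M$ be the direct summand spanned by $B$, respectively by $E,D$. Let $\Delta$ be the coaction. The map $M/P\to M\otimes\mathbb Z[G]$, $m\mapsto\Delta m-m\otimes1$, is injective modulo every prime. So it is injective with torsion-free cokernel, and it stays injective after tensoring with $k$. ∎

## 3. Proof of Theorem 2

### The formula

Let $t$ be a root and put $c=t-1$. Define

$$\boxed{\ \Theta_t(h)=\big(S+c[y],\ \ R+c[x],\ \ -tA-\sigma I\big).\ }\tag{3.1}$$

We have $\det(S+c[y])=\det S+c^2y^\top Sy$, $\operatorname{tr}(S[x])=0$ and $[y][x]=xy^\top-(x^\top y)I$. Hence

$$\begin{aligned}\mathcal N(\Theta_th)={}&\det S+\det R-t^3\det A-t^2\sigma\sigma_2-(t+1)\sigma^3\\&+\operatorname{tr}\big((tA+\sigma I)SR\big)+ct\operatorname{tr}\big(AS[x]+A[y]R\big)\\&+c^2\big(x^\top Rx+y^\top Sy+t\,y^\top Ax-(t+2)\sigma x^\top y\big).\end{aligned}$$

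The equation $t^2=t-2$ gives

$$-t^3=t+2,\quad ct=-2,\quad c^2=-(t+1),\quad c^2t=2-2t,\quad c^2(t+2)=-4t.$$

So this expression is (2.1) with $(a,b)=(t,1)$.

If 14 is invertible, then so are $t$, $c$ and $t+3$, since $ct=-2$ and $(t+3)(4-t)=14$. The symmetric and skew parts of $X,Y$ then recover $S,R,x,y$. The relation $\operatorname{tr}Z=-(t+3)\sigma$ recovers $\sigma$, and then $Z$ recovers $A$. This proves part 1.

### The integral embedding

The trace form and adjoint of $\Lambda$ are

$$\tau(v,v')=\operatorname{tr}(XY'+YX'+ZZ'),\qquad v^\#=(Y^\#-ZX,\ X^\#-YZ,\ Z^\#-XY),$$

where $X^\#$ is the adjugate. Put $v\times v'=(v+v')^\#-v^\#-v'^\#$. Let $g^*$ be the inverse transpose of $g$ with respect to $\tau$. It is standard [GPR] that $g\mapsto g^*$ is an involution of $\mathbf E_6$ fixing $\mathbf F_4$ pointwise, and that $gv\times gv'=g^*(v\times v')$.

Let $\Sigma=\{(X,Y,0):X,Y\text{ symmetric}\}$. Then $\Sigma\subset\Theta_t(W)$.

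**Lemma 5.** *Over ℤ, the elements $(v_1\times v_2)\times(v_3\times v_4)$ with $v_1,\dots,v_4\in\Sigma$ span $\Lambda$. In particular, over any ring, an element of $\mathbf E_6$ is determined by its restriction to $\Sigma$.*

*Proof.* Products of diagonal matrix units show that the span of $\Sigma\times\Sigma$ contains $(I,0,0)$ and $(0,I,0)$. It contains every $(0,0,Z)$, since products of two symmetric matrices span $M_3$. Now

$$(I,0,0)\times(0,0,Z)=(-Z,0,0),\qquad(0,I,0)\times(0,0,Z)=(0,-Z,0),$$

and the products $(0,0,Z)\times(0,0,Z')$ span the third summand. The last assertion holds because the four-linear operation is $\mathbf E_6$-equivariant. ∎

It suffices to construct $\rho_t$ over $\mathcal O=\mathbb Z[t]/(t^2-t+2)$. The coordinate ring $\mathcal A=\mathcal O[G]$ is torsion-free. Let $g\in G(\mathcal A)$ be the universal element, and put

$$\rho_t(g)=\Theta_tg\Theta_t^{-1}\in\mathbf E_6(\mathcal A[1/14]).$$

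This element maps $\Sigma$ into $\Theta_t(W_{\mathcal A})\subset\Lambda_{\mathcal A}$. By Lemma 5 it preserves $\Lambda_{\mathcal A}$, and so does its inverse. Thus $\rho_t$ is a morphism over $\mathcal O$. The homomorphism and equivariance identities hold after inverting 14, hence they hold over $\mathcal O$. Uniqueness follows from Lemma 5. This proves part 2.

We record three consequences of (3.1). Each may be checked over $\mathcal O[1/14]$.

First, $g\in SL_3$ acts through $\rho_t$ by

$$(X,Y,Z)\mapsto(gXg^\top,\ g^{-\top}Yg^{-1},\ gZg^{-1}).\tag{3.2}$$

Second, the involution $\iota\colon(u,v_0,w)\mapsto(w,-v_0,u)$ in $G(\mathbb Z)$ acts by $(X,Y,Z)\mapsto(Y^\top,X^\top,Z^\top)$.

Third, the identities $t(1-t)=2$ and $\operatorname{tr}([y][x])=-2x^\top y$ give $\tau(\Theta_th,\Theta_{1-t}h')=B(h,h')$. Hence

$$\rho_t^*=\rho_{1-t}.\tag{3.3}$$

### Twisted forms

Let $k$ be a field. For split $C$, part 3 is the standard isomorphism of $\Lambda$ with $H_3(C)$. Otherwise $C$ contains a separable quadratic field extension $F$, and

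$$n_C\cong\langle1,a_1,a_2,a_3\rangle\otimes n_F\quad\text{with }a_1a_2a_3=1.$$

Put $\alpha=\operatorname{diag}(a_1,a_2,a_3)\in T(k)$. The involution $\iota\alpha\in G(k)$ defines a cocycle of $\operatorname{Gal}(F/k)$.

Consider a hyperbolic plane $z_1z_2$ whose coordinates have weights $\chi,-\chi$ and are exchanged by $\iota$. Its twist is given by $z_2=\chi(\alpha)\bar z_1$, so it is the form $\chi(\alpha)n_F$. The split octonion norm is a sum of four such planes, with $\chi=0,\varepsilon_1,\varepsilon_2,\varepsilon_3$. Octonion algebras over a field are determined by their norms, so our cocycle defines $C$.

The element $\rho_t(\iota\alpha)$ fixes $\mathbf 1$ and the three diagonal matrix units in the $Z$-summand. So $\Lambda_t(C)$ is an Albert algebra with three orthogonal primitive idempotents. By Jacobson's coordinatization theorem [GPR], it is $H_3(C',\Gamma)$ for some octonion algebra $C'$ and diagonal $\Gamma$, with these idempotents on the diagonal.

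The derivative of $\mathcal N$ along the first idempotent is

$$Z_{22}Z_{33}-Z_{23}Z_{32}-X_{11}Y_{11}-X_{12}Y_{21}-X_{13}Y_{31}.$$

The twist of this ten-variable form is the sum of a hyperbolic plane and

$$-\langle a_2/a_3,\ a_1^2,\ a_1a_2,\ a_1a_3\rangle\otimes n_F\cong-n_C.$$

In $H_3(C',\Gamma)$ the same form is the sum of a hyperbolic plane and a multiple of $n_{C'}$. By Witt cancellation, $n_C$ and $n_{C'}$ are similar, so $C\cong C'$.

Finally, $H_3(C,\Gamma)$ is an isotope of $H_3(C)$, so its norm is equivalent to a scalar multiple of $\det$. The scalar can be removed: in terms of diagonal entries $\xi_i$ and off-diagonal entries $c_i$, the map

$$(\xi_1,\xi_2,\xi_3;c_1,c_2,c_3)\mapsto(\lambda^{-1}\xi_1,\lambda\xi_2,\lambda\xi_3;\lambda c_1,c_2,c_3)$$

multiplies $\det$ by $\lambda$. This proves Theorem 2, and with it Theorem 1(3). ∎

## 4. Proof of Theorem 3

Both sides of the asserted bijection are fppf sheaves in $k$. So it suffices to prove injectivity and local surjectivity, and we may extend $k$ fppf-locally whenever needed.

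We use the universal property of Weyl modules over an arbitrary ring [FK, §4]: if a $G$-module has highest weight $\lambda$, then maps to it from the Weyl module of weight $\lambda$ correspond to its vectors of weight $\lambda$.

Thus for $\rho\in\mathcal H(k)$ there is, locally, an equivariant map $\Theta\colon W\to\Lambda$ that is bijective in weight $2\varepsilon_1$, and it is unique up to a unit. By Weyl group symmetry it is bijective in all six weights $\pm2\varepsilon_i$.

### Injectivity

Suppose $g\rho_tg^{-1}=\rho_{t'}$, and lift $g$ locally to $\mathbf E_6$. By uniqueness, $g\Theta_t=\zeta\Theta_{t'}$ for a unit $\zeta$. Hence $N_t=\zeta^3N_{t'}$, so $\zeta^3=1$ and $t=t'$. Then $\zeta^{-1}g$ lies in $\mathbf E_6$ and fixes $\Sigma$ pointwise. By Lemma 5, $g=\zeta$ is central.

### Local surjectivity

Let $\rho\in\mathcal H(k)$.

**Step 1: the torus.** Locally, $\rho(T)$ lies in a maximal torus, and maximal tori are conjugate [Co, §3.2]. So we may assume that $\rho(T)$ lies in the diagonal maximal torus $T'$ of $\mathbf E_6$, and that $\rho|_T$ is given by a map $\pi\colon X^*(T')\to X^*(T)$. This map sends the 27 weights of $\Lambda$ to the weights of $W$, counted with multiplicity.

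After conjugating by the Weyl group, a prescribed weight $\omega$ has $\pi(\omega)=2\varepsilon_1$. There are five disjoint pairs of weights of $\Lambda$ with sum $-\omega$. These ten weights span $X^*(T')\otimes\mathbb Q$. The stabilizer of $\omega$ is the Weyl group of $D_5$, which permutes the pairs arbitrarily and can swap the members of any even number of pairs.

The ways to write $-2\varepsilon_1$ as a sum of two weights of $W$ are

$$\{-2\varepsilon_1,0\},\quad\{2\varepsilon_2,2\varepsilon_3\},\quad\{\varepsilon_2-\varepsilon_1,\varepsilon_3\},\quad\{\varepsilon_3-\varepsilon_1,\varepsilon_2\},\quad\{-\varepsilon_1,-\varepsilon_1\}.$$

By the weight multiplicities, each is the image of at most one of the five pairs. So each occurs exactly once. The last has equal entries, so the parity condition on swaps imposes nothing. Hence $\pi$ is unique up to the Weyl group, and we may assume that $\rho|_T$ is given by (3.2).

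**Step 2: the root.** Regard the entries of $X,Y,Z$ as linear forms on $W$ through $\Theta$. By Lemma 4, $\mathcal N\circ\Theta=aE+bD$ for some $a,b$. Since $\Theta$ preserves weights, we may compare components on the two sides.

We have $X_{ii}=\xi_iS_{ii}$ and $Y_{ii}=\eta_iR_{ii}$ with units $\xi_i,\eta_i$. By (P1), $\prod\xi_i=\prod\eta_i=b$, so $b$ is a unit. Adjoin a cube root of $b$ and rescale $\Theta$ so that $b=1$. Write $t=a$.

Regard $\xi,\eta$ as diagonal matrices, and conjugate $\rho$ by the element $(X,Y,Z)\mapsto(\xi^{-1}X,Y\eta^{-1},\eta Z\xi)$ of $T'$. Using (P4), we then have

$$X_{ii}=S_{ii},\qquad Y_{ii}=R_{ii},\qquad Z_{ii}=-(td_i+\sigma).\tag{4.1}$$

The action (3.2) preserves $\tau$, so $\rho^*$ has the same restriction to $T$ as $\rho$. Let $\Theta'$ be the corresponding map for $\rho^*$. The form $\tau(\Theta h,\Theta'h')$ is invariant and takes a unit value at $(v^+,v^-)$. By Lemma 4 we may rescale $\Theta'$ so that this form equals $B$.

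The first two equations of (4.1) then hold for $\Theta'$ too. By (P1) and (P4), $\mathcal N\circ\Theta'=N_{t'}$ for some $t'$, and the third equation holds with $t'$ in place of $t$. Comparing with (2.2) in weight zero gives

$$tt'\sum d_id_i'+(t+t'+3)\sigma\sigma'=2\sum d_id_i'+4\sigma\sigma'.$$

Therefore $t+t'=1$ and $tt'=2$. So $t$ is a root, and locally one of $t,t'$ is a unit. By (3.3) we may exchange $\rho$ and $\rho^*$, and so assume that $t$ is a unit.

**Step 3: the remaining entries.** Let $X^0,Y^0,Z^0$ be the entries of $\Theta_t$. The components (P5) give

$$Z_{ij}Y_{ji}=Z^0_{ij}Y^0_{ji},\qquad Z_{ij}X_{ji}=Z^0_{ij}X^0_{ji}.$$

Here $Z_{ij}$ is a multiple of $A_{ij}$, and $Z^0_{ij}=-tA_{ij}$. The coefficient of $A_{ij}r_l$ in the first equation is the unit $-t$. So there are units $m_{ij}$ with

$$Z_{ij}=m_{ij}Z^0_{ij},\qquad X_{ji}=m_{ij}^{-1}X^0_{ji},\qquad Y_{ji}=m_{ij}^{-1}Y^0_{ji}.$$

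The component (P2) is the pullback of $-X_{ll}X_{ij}X_{ji}$, and it gives $m_{ij}m_{ji}=1$. The component (P6) is the pullback of $-Z_{ij}X_{jl}Y_{li}$, and it gives $m_{ij}=m_{il}m_{lj}$. Hence $m_{ij}=m_i/m_j$ for units $m_i$.

Simultaneous conjugation of $X,Y,Z$ by $\operatorname{diag}(m_i)$ lies in $\mathbf E_6(k)$. So after one more conjugation of $\rho$ we have $\Theta=\Theta_t$. By the uniqueness in Theorem 2(2), $\rho=\rho_t$.

### The subgroup F₄

If a conjugate $\rho$ of $\rho_t$ has image in $\mathbf F_4$, then $\rho^*=\rho$. By (3.3) and injectivity, $t=1-t$. Since $(2t-1)^2=-7$, this forces $7=0$ and $t=4$.

Conversely, over $\mathbb F_7$ we have $\rho_4^*=\rho_4$, so $\rho_4$ preserves $\tau$. It also preserves the image of $\Theta_4$, which is $\Lambda_0=\{\operatorname{tr}Z=0\}=\mathbf 1^\perp$. So it preserves the line through $\mathbf 1$. It fixes $\mathbf 1$ because $G$ has no nontrivial characters.

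Finally, suppose that $g\rho_4g^{-1}$ fixes $\mathbf 1$, with $g$ lifted locally to $\mathbf E_6$. Then $g^{-1}\mathbf 1$ is invariant under (3.2), so it equals $\zeta\mathbf 1$ with $\zeta^3=1$. Hence $g\in\mu_3\times\mathbf F_4$. This proves simple transitivity. ∎

## 5. Stabilizers for p ≠ 2

The remaining assertions of Theorem 1 may be checked over $\bar k$. From now on $k$ is algebraically closed. In this section $p\ne2$.

**Lemma 6.** *Let $f$ be a nonzero cubic on a quotient $M$ of the $G$-module $W$. Let $H\subset\operatorname{Stab}(f)$ be an adjoint simple subgroup of type $G_2$, $B_3$ or $F_4$ that contains the image of $G$. Suppose that every $T$-equivariant $L\in\operatorname{End}(M)$ with $Lf\in kf$ lies in $k\cdot\mathrm{id}\oplus\operatorname{Lie}H$. Then $\operatorname{Stab}(f)=\mu_3\times H$ as a group scheme.*

*Proof.* We first note that every simple $G$-module has 0 as a weight. In characteristic zero this holds because the root and weight lattices agree. In characteristic $p$, Steinberg's tensor product theorem reduces the claim to restricted modules. For $p>3$, these have the same weights as in characteristic zero, by Premet's theorem [P]. For $p=3$, their dimensions are $1,7,27,49,189,729$ [Lü]. These are odd, while nonzero weights occur in opposite pairs.

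Let $\widehat H$ be the stabilizer scheme of the line $kf$. It contains $\mathbb G_m\times H$. By hypothesis, the $G$-module $\operatorname{Lie}\widehat H/\operatorname{Lie}(\mathbb G_m\times H)$ has no zero weight, so it is zero. Thus $\widehat H$ is smooth, with identity component $\mathbb G_m\times H$.

Every point of $\widehat H$ normalizes $H$. All automorphisms of $H$ are inner, and its centralizer is scalar by Lemma 4. So $\widehat H=\mathbb G_m\times H$. The kernel of its action on $kf$ is $\mu_3\times H$. ∎

Let $L$ be $T$-equivariant with $LN=\kappa N$, and view $L$ as a derivation of the polynomial ring. Every nonzero component of $N$ is an eigenvector with eigenvalue $\kappa$. The coordinates $S_{ii},R_{ii},A_{ij}$ are eigenvectors. Hence so are their cofactors in (P2), (P5) and (P6).

### Proof of Theorem 1(1)

Let $N=N_t$, where $t$ is not a root. We claim that $L$ is scalar on each plane $\langle r_i,x_i\rangle$ and $\langle s_i,y_i\rangle$. Dropping the index, (P5) and (P2) give the eigenvectors

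$$\ell_\pm=tr\pm2x,\qquad Q=r^2+(1+t)x^2,$$

and likewise in $s,y$. There are three cases.

- If $t\ne0,-2$, then $\ell_+,\ell_-$ is an eigenbasis. The coefficients of $\ell_+^2$ and $\ell_-^2$ in $Q$ both equal
$$\frac{(t+2)(t^2-t+2)}{16t^2}\ne0.$$
So the two eigenvalues agree.
- If $t=0$, write $Lx=\alpha x$ and $Lr=\alpha'r+\alpha''x$. Then $\frac12LQ=\alpha'r^2+\alpha''rx+\alpha x^2$, so $\alpha''=0$ and $\alpha'=\alpha$.
- If $t=-2$, then $\ell_\pm'=s_i\pm y_i$ and $\ell_\pm''=r_j\pm x_j$ are eigenbases. For $\epsilon=1$, the cofactor in (P6) is $2(\ell'_+\ell''_+-\ell'_+\ell''_--\ell'_-\ell''_+)$. So the eigenvalues agree in each plane.

Let $p_i$ and $q_i$ be the scalars on $\langle r_i,x_i\rangle$ and $\langle s_i,y_i\rangle$. By (P3), $\sum p_i=\sum q_i=\kappa$. By (P2), the eigenvalues of $S_{ii}$ and $R_{ii}$ are $\kappa-2q_i$ and $\kappa-2p_i$. By (P5), the eigenvalue of $A_{ij}$ is

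$$2q_j-p_l=2p_i-q_l.$$

Eliminating $p_l$ and $q_l$ gives $p_i+q_i=p_j+q_j$.

Subtract a multiple of the identity from $L$ so that $q_i=-p_i$. Then $\kappa=-\kappa$, so $\sum p_i=\kappa=0$. Subtract an element of $\operatorname{Lie}T$ so that all $p_i$ vanish. Now $L$ kills every coordinate of nonzero weight.

By (P7), the three forms $Ld_i$ are equal, say to $\ell$, and $(2+10t)\ell=0$. By (P4), $(t+3)\ell=0$. If $\ell\neq0$, then $t=-3$ and $28=0$. But then $t^2-t+2=14=0$, a contradiction. So $L=0$, and Lemma 6 applies with $H=G$. ∎

### Proof of Theorem 1(2)

Let $N=E$. By (P2) and (P5), each of $x_i,y_i,r_i,s_i$ is an eigenvector. Let $p_i,q_i$ be the eigenvalues of $x_i,y_i$. From (P2), (P3) and (P6) we obtain these eigenvalues:

| $R_{ii}$ | $S_{ii}$ | $r_l$ | $s_l$ | $A_{ij}$ |
|---|---|---|---|---|
| $\kappa-2p_i$ | $\kappa-2q_i$ | $\kappa-p_i-p_j$ | $\kappa-q_i-q_j$ | $\kappa-q_i-p_j$ |

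Then (P5) gives $(p_i+q_i)+2(p_j+q_j)=2\kappa$ for all $i\ne j$. So $p_i+q_i$ is independent of $i$.

Subtract a scalar and an element of the diagonal Cartan subalgebra of $\mathfrak{so}(V)$ so that $p_i=q_i=\kappa=0$. Then (P4) gives $Ld_i=0$, so $L=0$. Lemma 6 applies with $H=SO(V)$. ∎

### Proof of Theorem 1(4) for p = 7

The only root is $t=4$. The map $\Theta_4$ has image $\Lambda_0$ and a one-dimensional kernel $K$. The $\mathbf F_4$-module $\Lambda_0$ is irreducible, so $K$ is the radical of the trilinear form of $N_4$. Hence the stabilizer scheme preserves $K$. It remains to show that $f=\mathcal N|_{\Lambda_0}$ has stabilizer $\mu_3\times\mathbf F_4$.

Let $L\in\operatorname{End}(\Lambda_0)$ be $T$-equivariant with $Lf=\kappa f$. The components

$$Z_{ij}X_{jj}Y_{ji},\qquad Z_{ij}X_{ji}Y_{ii},\qquad Z_{ii}X_{ii}Y_{ii}$$

show that all 27 coordinates restrict to eigenvectors. The three $Z_{ii}$ are pairwise independent in a plane, so they have a common eigenvalue. Subtract a scalar to make it zero. The component $Z_{11}Z_{22}Z_{33}$ then gives $\kappa=0$.

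The 45 monomials of $\mathcal N$ remain linearly independent on $\Lambda_0$. So the diagonal endomorphism of $\Lambda$ with the same eigenvalues kills $\mathcal N$. It also kills $\mathbf 1$, so it lies in $\operatorname{Lie}\mathbf F_4$. Since $\rho_4(G)\subset\mathbf F_4$, Lemma 6 applies. ∎

## 6. Stabilizers for p = 2

All groups in this section are reduced. Write $\theta_f$ for the trilinear polarization of a cubic $f$; it is alternating. We use the theorem that the stabilizer of $\varphi$ in $GL(V)$ is $\mu_3\times G$ in every characteristic [A, CH]. The group $SO(V)$ fixes $e_0$, and $\varphi(e_0,\cdot,\cdot)=\beta$.

### Preliminaries

The roots are 0 and 1, and $N=aN_1+(a+b)D$. By Theorem 2, $N_t$ factors through $W/K_t$, where $K_t=\ker\Theta_t$. From (3.1),

$$K_0=\{S=[y],\ R=[x],\ \sigma=0\},\qquad K_1=\{S=R=0,\ A\in kI\}.$$

These submodules have dimensions 14 and 7, and

$$W':=\{S_{ii}=R_{ii}=0\text{ for all }i\}=K_0\oplus K_1.$$

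The module $W/W'$ is simple, since its six weights form one Weyl orbit. The module $W'/K_1$ has dimension 14 and highest weight a long root, so it is simple too [Lü]. Since $v^+$ generates $W$, the only proper nonzero submodule of $W/K_1$ is $W'/K_1$.

Formula (2.1) becomes

$$\begin{aligned}D={}&S_{11}S_{22}S_{33}+R_{11}R_{22}R_{33}+\sigma\sum S_{ii}R_{ii}+\sigma^3\\&+\sum S_{ii}(s_i+y_i)^2+\sum R_{ii}(r_i+x_i)^2.\end{aligned}\tag{6.1}$$

Let $\delta\colon W\to V$ be the surjection sending $h$ to its diagonal. Then $\theta_D=\delta^*\varphi$ and $W'=\delta^{-1}(ke_0)$. For $\gamma\in SO(V)$ we have $\delta\gamma=\gamma'\delta$, where $\gamma'$ is obtained by squaring the entries of $\gamma$. We need two facts.

**(F1)** *If $\delta g=\delta$ and $D\circ g=D$, then $g$ induces the identity on $W/K_0$.*

Indeed, differentiating a relation $\sum S_{ii}\ell_i^2+\sum R_{ii}m_i^2=0$, with $\ell_i,m_i$ linear forms, shows that they all vanish. So by (6.1), $g$ fixes each $s_i+y_i$ and $r_i+x_i$. Together with $\delta$, these forms cut out $K_0$.

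**(F2)** *On $W\times W'\times W'$ we have $\theta_E=\theta_{N_1}$ and $\theta_N=a\theta_E$. Moreover, $\{h:\theta_E(h,W',W')=0\}=K_1$.*

The equalities hold because $\delta(W')$ is a line, so $\theta_D$ vanishes there. The last set is a submodule containing $K_1$. It does not contain $W'$, because $E$ contains the monomial $A_{12}A_{23}A_{31}$. So it equals $K_1$.

**Lemma 7.** *Let $M$ be $W/K_1$ or $W'/K_1$. Let $H\subset GL(M)$ be a connected irreducible group that contains the image of $G$ and preserves a nonzero trilinear form. Then $\dim M=14$ and $\dim H\le21$.*

*Proof.* The group $H$ is reductive with finite centre, hence semisimple. The map from $G$ lifts to its simply connected cover.

A proper tensor factorization in dimension 14 or 20 has a factor of dimension between 2 and 5, on which $G$ acts trivially. This is impossible, because $M$ has a $T$-weight of multiplicity one. So $H$ is simple and $M$ is a Frobenius twist of a restricted module.

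By Lübeck's tables [Lü], the restricted simple modules of dimension 14 or 20 in characteristic 2 are, up to duality:

- natural modules of classical groups;
- $(A_5,\omega_3)$ and $(A_3,\omega_1+\omega_2)$, of dimension 20;
- modules of dimension 14 for groups of rank at most 3.

In the first two cases no three weights sum to zero, so there is no nonzero invariant trilinear form. In the last case $\dim H\le21$. ∎

### Proof of Theorem 1(1), (2) and (4) for p = 2

The listed groups preserve $N$. Conversely, let $g\in GL(W)$ preserve $N$.

Suppose $a=0$. Then $g$ preserves $\delta^*\varphi$, so it preserves the radical $\ker\delta$ and induces an element of $\mu_3\times G$ on $V$. After multiplying by an element of $\mu_3\times G$ we have $\delta g=\delta$. Now (F1) gives the last row of the table. Assume from now on that $a\ne0$.

**Step 1: $g$ preserves $W'$ and $K_1$.** By (F2) it suffices to treat $W'$.

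Suppose $a\ne b$. By (F2), the radical of $\theta_N$ lies in $K_1$. For $\xi\in K_1$ we have $\theta_N(\xi,\cdot,\cdot)=(a+b)\theta_D(\xi,\cdot,\cdot)$. So the radical is $K_1\cap\ker\delta=\{S=R=A=0\}$. If $\xi$ lies in this radical and has coordinates $x,y$, then

$$N(h+\xi)-N(h)=(a+b)\sum\big(R_{ii}(h)x_i^2+S_{ii}(h)y_i^2\big).$$

Thus $W'$ is the set of $h$ for which this vanishes for all such $\xi$, and $g$ preserves it.

Suppose $a=b$. Then the radical is $K_1$. Let $H$ be the identity component of the stabilizer of $\theta_N$ on $W/K_1$. It is reducible by Lemma 7, so its unique proper nonzero submodule is $W'/K_1$. Since $g$ normalizes $H$, it preserves $W'$.

In particular, taking $N=E$ shows that $SO(V)$ preserves $W'$ and $K_1$.

**Step 2: the action on $W/K_1$.** On $W'/K_1$, the image of $SO(V)$ has dimension 21. By Lemma 7 it is the identity component of the stabilizer of $\theta_E$. It has type $B_3$ or $C_3$, so its automorphisms are inner.

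By Schur's lemma, after multiplying $g$ by a cube root of unity we can write $g=\gamma g_1$, where $\gamma\in SO(V)$ and $g_1$ is trivial on $W'/K_1$.

Both $g$ and $\gamma$ preserve $\theta_E$ on $W\times W'\times W'$. Hence $\theta_E(g_1h-h,W',W')=0$ for all $h$. By (F2), $g_1$ is trivial on $W/K_1$. Therefore $N_1\circ g_1=N_1$, and $\delta g_1=\delta+\ell\,e_0$ for a linear form $\ell$ on $W$.

**Step 3: conclusion.** Since $\gamma$ preserves $E=N_1+D$, the equation $N\circ g=N$ becomes

$$(aD+b\,D\circ\gamma)\circ g_1=(a+b)D.\tag{6.2}$$

Polarizing gives

$$b\,\delta^*(\varphi\circ\gamma'+\varphi)=(a+b)\,\ell\wedge\delta^*\beta.\tag{6.3}$$

If $a=b$, then $\gamma'$ preserves $\varphi$ and fixes $e_0$. So $\gamma\in G$, which gives the second row of the table.

Let $a\ne b$. Contracting (6.3) with elements of $W'$ shows that $\ell|_{W'}=0$. So $\ell=m\circ\delta$ with $m(e_0)=0$.

If $b=0$, then $m\wedge\beta=0$. Since $\beta$ has rank 6, this gives $m=0$.

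If $b\ne0$, put $\nu(v)=v+\frac{a+b}{b}m(v)e_0$. Equation (6.3) says that $\varphi\circ\gamma'=\varphi\circ\nu$. So $\gamma'\nu^{-1}$ preserves $\varphi$ and fixes $e_0$, and therefore lies in $G$. Hence $\nu$ preserves $n$. Since $n(\nu v)=n(v)+\big(\frac{a+b}{b}m(v)\big)^2$, we get $m=0$ and $\gamma\in G$.

In both cases $\delta g_1=\delta$, and (6.2) reduces to $D\circ g_1=D$. By (F1), $g_1$ is trivial on $W/K_0$. It is also trivial on $W/K_1$, and $K_0\cap K_1=0$. So $g_1=1$, which proves parts 1 and 2. ∎

## 7. Proof of Theorem 1(5)

Equivalent cubics have stabilizers of the same dimension. The dimensions in parts 1–4 are $14$, $21$, $78$, $79$, $203$ and $392$. Only 14 and 78 occur for more than one member of the pencil. The two members of dimension 78 are equivalent by part 3.

An equivalence between two members of dimension 14 normalizes $G$, the reduced identity component of both stabilizers. All automorphisms of $G$ are inner, and its centralizer is scalar. So the equivalence lies in $k^\times G(k)$, and the two cubics are proportional. ∎
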